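\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of bulk universality using Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eichinger, Luki\'c and Simanek proved that the Christoffel--Darboux kernel has sine kernel asymptotics wherever the Poisson integral of the measure has a nontangential limit in $(0,\infty)$. Their proof rests on de Branges' inverse spectral theorem for canonical systems. We give a short proof which uses no inverse theory. We rescale by the square root of the determinant of the matrix Christoffel--Darboux kernel. The normalized transfer matrices then form a normal family, and Liouville's theorem shows that their only limit is a rotation. The proof includes uniformity in the energy and applies equally to Hamiltonian systems.
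\end{abstract}

\maketitle

\section{Introduction}

Let $p_0,p_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, of a probability measure $\mu$ on $\bbR$, and let
\[
K_n(z,w)=\sum_{k=0}^{n-1}p_k(z)\ol{p_k(w)}
\]
be the Christoffel--Darboux (CD) kernel. One speaks of bulk universality at $\xi\in\bbR$ if $K_n$, suitably magnified around $\xi$, converges to the sine kernel. Such limits govern local eigenvalue statistics of unitary ensembles and the spacing of the zeros of $p_n$. They were established for analytic weights by Riemann--Hilbert methods (see \cite{Deift}), and for regular measures with suitable local behavior by Lubinsky \cite{Lub09}, with extensions in \cite{Findley,SimonExt,Totik}. Eichinger--Luki\'c--Simanek \cite{ELS} showed that a local condition on the $m$-function
\[
m(z)=\int\frac{d\mu(x)}{x-z},\qquad z\in\bbC_+=\{z\in\bbC\mid \Im z>0\},
\]
is enough. The purpose of this paper is to give an elementary proof of their theorem.

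\begin{hypothesis}\label{hyp:mu}
The probability measure $\mu$ is not supported on a finite set, its moments are finite, and no other measure on $\bbR$ has the same moments.
\end{hypothesis}

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{ELS}}]\label{thm:main}
Assume Hypothesis~\ref{hyp:mu}, and let $J\subset\bbR$ be compact, possibly a single point. Suppose that for some $\alpha\in(0,\pi/2)$,
\begin{equation}\label{eq:nt}
f_\mu(\xi):=\frac1\pi\lim_{\substack{z\to\xi\\ \alpha\le\arg(z-\xi)\le\pi-\alpha}}\Im m(z)\quad\text{exists uniformly in $\xi\in J$ and lies in $(0,\infty)$.}
\end{equation}
Then, uniformly for $(\xi,z,w)$ in compact subsets of $J\times\bbC\times\bbC$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{K_n\left(\xi+\frac{z}{f_\mu(\xi)K_n(\xi,\xi)},\xi+\frac{w}{f_\mu(\xi)K_n(\xi,\xi)}\right)}{K_n(\xi,\xi)}=\frac{\sin(\pi(\ol w-z))}{\pi(\ol w-z)}.
\end{equation}
\end{theorem}

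Here and below, quotients by $\ol w-z$ are extended by continuity to $z=\ol w$.

The proof in \cite{ELS} embeds the Jacobi recursion in a canonical system. It identifies the limit by de Branges' theorem \cite{deBranges,Remling} that a trace-normalized canonical system is determined by its $m$-function. A further argument, which involves a variable shift of $m$ and an implicit change of parameter, removes the influence of $\Re m$. Eichinger--Luki\'c--Woracek \cite{ELW} gave a second proof as part of a much more general theory, which includes converse statements and is built on chains of de Branges spaces. The recent extensions \cite{EKLY,ELY} also rely on de Branges' theory. For Szeg\H o class measures on the unit circle, Bessonov \cite{Bessonov} has a different method, which yields rates of convergence. We know of no earlier proof of Theorem~\ref{thm:main} that avoids inverse spectral theory.

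Our proof uses the three-term recursion, Bessel's inequality, and textbook analysis. The only fact about moment problems that we need is the classical one that, under Hypothesis~\ref{hyp:mu},
\begin{equation}\label{eq:determinate}
\lim_{n\to\infty}K_n(i,i)=\infty;
\end{equation}
see \cite[Section 3.8]{SimonBook}. As in \cite{ELS}, we work with the second kind polynomials and the matrix CD kernel,
\begin{equation}\label{eq:matrixCD}
q_k(z)=\int\frac{p_k(x)-p_k(z)}{x-z}\,d\mu(x),\qquad e_k=\begin{pmatrix}p_k&q_k\end{pmatrix},\qquad \cK_n(z,w)=\sum_{k=0}^{n-1}e_k(w)^*e_k(z).
\end{equation}
The argument also covers the continuous setting of \cite{ELS}, which contains half-line Schr\"odinger and Dirac operators. Write $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{hypothesis}\label{hyp:sys}
$A$ and $B$ are locally integrable functions on $[0,\infty)$ whose values are real symmetric $2\times2$ matrices, with $A\ge0$. The matrices $T$ and $\cK_L$ are defined by
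\begin{gather}
j\partial_xT(x,z)=(-zA(x)+B(x))T(x,z),\qquad T(0,z)=I,\label{eq:sys}\\
\cK_L(z,w)=\int_0^LT(x,w)^*A(x)T(x,z)\,dx,\label{eq:syskernel}
\end{gather}
and $\tr\cK_L(0,0)\to\infty$ as $L\to\infty$ (the limit point case).
\end{hypothesis}

Under Hypothesis~\ref{hyp:sys}, $m$ denotes the Weyl function of the system, recalled in Section~\ref{sec:sys}. To treat both settings at once, we let $L$ run over the nonnegative integers in the first and over $[0,\infty)$ in the second. In both, $K_L$ is the $(1,1)$-entry of $\cK_L$. We will use the scales
\[
r_\xi(L)=\sqrt{\det\cK_L(\xi,\xi)},\qquad \tau_\xi(L)=\tr\cK_L(\xi,\xi).
\]

\begin{theorem}\label{thm:general}
Assume Hypothesis~\ref{hyp:mu} or Hypothesis~\ref{hyp:sys}, with $m(\bbC_+)\subset\bbC_+$. Let $J\subset\bbR$ be compact.
\begin{enumerate}[(a)]
\item Suppose that for each $z$ in some nonempty open set $\Omega\subset\bbC_+$,
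\begin{equation}\label{eq:ratio}
\lim_{y\downarrow0}\frac{\Im m(\xi+yz)}{\Im m(\xi+iy)}=1\quad\text{uniformly in }\xi\in J.
\end{equation}
Then, with $r=r_\xi(L)$ and uniformly on compact subsets of $J\times\bbC\times\bbC$,
\begin{equation}\label{eq:general}
\lim_{L\to\infty}\frac{K_L(\xi+z/r,\xi+w/r)}{K_L(\xi,\xi)}=\frac{\sin(\ol w-z)}{\ol w-z},\qquad
\lim_{L\to\infty}\frac{K_L(\xi,\xi)\Im m(\xi+i/r)}{r}=1.
\end{equation}
\item If \eqref{eq:nt} holds, then \eqref{eq:main} holds with $L$ in place of $n$, with the same uniformity.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) consists of Theorem~\ref{thm:main} and its continuous version \cite[Theorem 1.9]{ELS}. Part (a) records what the proof actually uses. It allows $\Im m$ to tend slowly to $0$ or $\infty$; sine kernel limits in such situations were obtained in \cite[Theorem 1.3]{ELW}.
\end{remark}

The same two lemmas that prove Theorem~\ref{thm:general} also give universality for the matrix kernel. Let $\ol{\bbC_+}=\bbC_+\cup\bbR\cup\{\infty\}$, a closed disk in the Riemann sphere $\hat\bbC$, with the chordal metric. For $\eta\in\ol{\bbC_+}$ put
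\[
\mathring H_\eta=\frac1{1+|\eta|^2}\begin{pmatrix}1&-\Re\eta\\-\Re\eta&|\eta|^2\end{pmatrix},\qquad
\mathring\cK_\eta(z,w)=\int_0^1e^{-t\ol w\mathring H_\eta j}\mathring H_\eta e^{tzj\mathring H_\eta}\,dt,
\]
where $\mathring H_\infty=\operatorname{diag}(0,1)$ by continuity.

\begin{theorem}[{\cite[Theorem 1.5, and (i)$\Rightarrow$(iv) of Theorem 1.8]{ELS}}]\label{thm:matrix}
Assume Hypothesis~\ref{hyp:mu} or Hypothesis~\ref{hyp:sys}. Suppose that $m(\xi+iy)\to\eta(\xi)\in\ol{\bbC_+}$ as $y\downarrow0$, uniformly for $\xi$ in a compact set $J\subset\bbR$. Then, with $\tau=\tau_\xi(L)$ and uniformly on compact subsets of $J\times\bbC\times\bbC$,
\[
\lim_{L\to\infty}\frac1\tau\cK_L\left(\xi+\frac z\tau,\xi+\frac w\tau\right)=\mathring\cK_{\eta(\xi)}(z,w).
\]
\end{theorem}

Theorem~\ref{thm:matrix} is not needed for Theorem~\ref{thm:main}. We do not discuss its converse, for which see \cite{ELS}.

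The proof of Theorem~\ref{thm:main} has two ingredients. The first is a normalization. A triangular change of basis turns $\cK_L(\xi,\xi)/r_\xi(L)$ into the identity matrix. Whatever $\mu$ is, the rescaled transfer matrices then obey
\[
M(0)=I,\qquad M'(0)=j,\qquad \|M(z)\|\le e^{2|z|},
\]
so they form a normal family. No information about $\Re m$ is required. The second ingredient is a rigidity property. The assumption on $\Im m$ forces any limit of the rescaled $m$-functions to be a constant $\eta$. For a limit $M$, the image of $\eta$ under the M\"obius map $M(z)$ then lies in $\ol{\bbC_+}$ for \emph{every} $z\in\bbC$. By Liouville's theorem, $M(z)$ fixes $\eta$. This leaves only the rotation $M(z)=e^{zj}$, whose kernel is the sine kernel.

Several parts of the argument come from earlier work. From \cite{ELS} we take the matrix kernel, the plan of passing to limits of rescaled $m$-functions and transfer matrices, and the use of triangular conjugations, which respect the scalar kernel. Normal families were brought to this subject by Lubinsky \cite{Lub08}, and Breuer \cite{Breuer} related universality to limits of transfer matrices. The exponential bound is a standard perturbation estimate, used for universality by Avila--Last--Simon \cite{ALS}. The determinant scale is known from estimates of $m$-functions up to constant factors \cite{AJ,KKL,Reiffenstein}. Joining functions on the two half-planes into one analytic map with values in $\ol{\bbC_+}$ is a familiar device for reflectionless operators \cite{HMR,RZ}. The contribution of this paper is the observation that this device, combined with the determinant normalization, replaces both de Branges' theorem and the shifting argument of \cite{ELS}.

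Section~\ref{sec:transfer} proves the standard facts about transfer matrices that we use. Section~\ref{sec:rigidity} contains the rigidity lemma, and Section~\ref{sec:Imm} deduces Theorems~\ref{thm:general} and~\ref{thm:main}. Theorem~\ref{thm:matrix} is proved in Section~\ref{sec:normal}.

\section{Transfer matrices and Christoffel--Darboux kernels}\label{sec:transfer}

We say that a nonzero vector $v\in\bbC^2$ represents the point $v_1/v_2\in\hat\bbC$. Since $v^*jv=2i\Im(v_1\ol{v_2})$, this point lies in $\ol{\bbC_+}$ exactly when $v^*jv/i\ge0$. If $V\in\SL(2,\bbC)$ and $v$ represents $\eta$, then $V\star\eta$ denotes the point represented by $Vv$. Every $2\times2$ matrix obeys $V^\top jV=(\det V)j$. Hence any $V\in\SL(2,\bbR)$ obeys $V^*jV=j$ and maps $\ol{\bbC_+}$ onto itself. Matrix norms are operator norms.

\subsection{Jacobi recursion}
Assume Hypothesis~\ref{hyp:mu}. The rows $e_k$ from \eqref{eq:matrixCD} obey the three-term recursion
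\[
ze_k(z)=a_ke_{k-1}(z)+b_{k+1}e_k(z)+a_{k+1}e_{k+1}(z),\qquad k\ge0,
\]
where $a_k>0$, $b_k\in\bbR$, and by convention $a_0=1$, $e_{-1}=\begin{pmatrix}0&-1\end{pmatrix}$. Let $T(n,z)$ be the matrix with rows $e_n(z)$ and $-a_ne_{n-1}(z)$. Then $T(0,z)=I$ and
\[
T(n,w)^*jT(n,z)=a_n\bigl(e_n(w)^*e_{n-1}(z)-e_{n-1}(w)^*e_n(z)\bigr).
\]
By the recursion, replacing $n$ by $n+1$ adds $(\ol w-z)e_n(w)^*e_n(z)$ to this expression. Summing gives the CD formula
\begin{equation}\label{eq:CD}
T(L,w)^*jT(L,z)-j=(\ol w-z)\cK_L(z,w).
\end{equation}

\subsection{Hamiltonian systems}\label{sec:sys}
Under Hypothesis~\ref{hyp:sys}, formula \eqref{eq:CD} holds as well: both sides vanish at $L=0$, and by \eqref{eq:sys} they have the same derivative in $L$. The Weyl function is the analytic map $m:\bbC_+\to\ol{\bbC_+}$ whose value $m(z)$ is the unique point with $T(L,z)\star m(z)\in\ol{\bbC_+}$ for all $L\ge0$. This is the usual definition by nested Weyl disks in the limit point case, and it is the one used in \cite{ELS}.

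\subsection{Weyl disks and growth estimates}
From now on either hypothesis may be in force. The function $T(L,\cdot)$ is entire and real on $\bbR$, so \eqref{eq:CD} with $w=\ol z$ gives $\det T(L,z)=1$. The matrices $\cK_L(z,z)$ are nonnegative and nondecreasing in $L$, and they are real for real $z$.

\begin{lemma}\label{lem:weyl}
If $\Im z\le0$, then $T(L,z)\star\ol{\bbC_+}\subset\ol{\bbC_+}$. If $\Im z>0$, then $T(L,z)\star m(z)\in\ol{\bbC_+}$.
\end{lemma}

\begin{proof}
For $u=T(L,z)v$, formula \eqref{eq:CD} gives
\[
u^*ju/i=v^*jv/i-2\Im z\cdot v^*\cK_L(z,z)v,
\]
which proves the first claim. For Hamiltonian systems, the second claim holds by the definition of $m$. For polynomials, take $v=\binom{m(z)}1$. Then $e_k(z)v=\int p_k(x)(x-z)^{-1}d\mu(x)$, so Bessel's inequality gives
\[
v^*\cK_L(z,z)v\le\int\frac{d\mu(x)}{|x-z|^2}=\frac{\Im m(z)}{\Im z}.
\]
Since $v^*jv/i=2\Im m(z)$, we get $u^*ju/i\ge0$.
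\end{proof}

\begin{lemma}\label{lem:growth}
For $\xi\in\bbR$ and $U\in\SL(2,\bbR)$, put
\[
W_L(z)=\bigl(T(L,\xi)U\bigr)^{-1}T(L,\xi+z)U,\qquad G=U^*\cK_L(\xi,\xi)U.
\]
Then $W_L(0)=I$, $W_L'(0)=jG$, $\|W_L(z)\|\le e^{|z|\tr G}$, and
\begin{equation}\label{eq:CDW}
W_L(w)^*jW_L(z)-j=(\ol w-z)\,U^*\cK_L(\xi+z,\xi+w)U.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:CDW} follows from \eqref{eq:CD}, because $U$ and $T(L,\xi)$ lie in $\SL(2,\bbR)$. At $w=0$ it reads
\begin{equation}\label{eq:W}
W_L(z)=I+zj\,U^*\cK_L(\xi+z,\xi)U,
\end{equation}
which gives $W_L'(0)=jG$.

For polynomials, the first row of $T(k,\xi+z)U=T(k,\xi)UW_k(z)$ is $e_k(\xi+z)U=e_k(\xi)UW_k(z)$. So \eqref{eq:W} implies
\[
W_{k+1}(z)=(I+zjH_k)W_k(z),\qquad H_k=U^*e_k(\xi)^*e_k(\xi)U\ge0.
\]
The bound follows from $\|I+zjH_k\|\le e^{|z|\tr H_k}$ and $\sum_{k<L}H_k=G$. For Hamiltonian systems, \eqref{eq:W} becomes in the same way
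\begin{equation}\label{eq:volterra}
W_L(z)=I+zj\int_0^LH_xW_x(z)\,dx,\qquad H_x=U^*T(x,\xi)^*A(x)T(x,\xi)U\ge0,
\end{equation}
and the bound follows from Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:scale}
As $L\to\infty$, we have $\tau_\xi(L)\to\infty$. If $m(\bbC_+)\subset\bbC_+$, then also $r_\xi(L)\to\infty$. Both limits are uniform for $\xi$ in compact subsets of $\bbR$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:growth} with $U=I$, and write $\tau=\tau_\xi(L)$. For $x\le L$ we have $T(x,z)=T(x,\xi)W_x(z-\xi)$ and $\|W_x(z-\xi)\|\le e^{|z-\xi|\tau}$. Inserting this in \eqref{eq:matrixCD} or \eqref{eq:syskernel} gives
\[
\tr\cK_L(z,z)\le\tau e^{2|z-\xi|\tau}.
\]
The left side tends to $\infty$, for $z=i$ by \eqref{eq:determinate} or for $z=0$ by Hypothesis~\ref{hyp:sys}. Hence $\tau_\xi(L)\to\infty$.

Both eigenvalues of $\cK_L(\xi,\xi)$ are nondecreasing in $L$, so $r_\xi(L)\to\infty$ provided that $\cK_L(\xi,\xi)$ is invertible for some $L$. For polynomials this is so for $L=2$, since $e_0=\begin{pmatrix}1&0\end{pmatrix}$ and $q_1=1/a_1$. If it failed for a Hamiltonian system, the nested null spaces of the $\cK_L(\xi,\xi)$ would share a real vector $v\ne0$. Then $H_xv=0$ for a.e.\ $x$, so $W_L(z)v=v$ by \eqref{eq:volterra}. Thus $T(L,z)v=T(L,\xi)v$ would be real for all $L$ and $z$, and $m$ would be the constant $v_1/v_2\notin\bbC_+$.

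Uniformity follows from Dini's theorem, since both scales are continuous in $\xi$ and nondecreasing in $L$.
\end{proof}

\section{Compactness and rigidity}\label{sec:rigidity}

Given sequences $L_n$, $\xi_n\in\bbR$, $r_n>0$ and $U_n\in\SL(2,\bbR)$, define
\begin{align*}
G_n&=r_n^{-1}U_n^*\cK_{L_n}(\xi_n,\xi_n)U_n,\\
M_n(z)&=\bigl(T(L_n,\xi_n)U_n\bigr)^{-1}T(L_n,\xi_n+z/r_n)U_n,\\
g_n(z)&=U_n^{-1}\star m(\xi_n+z/r_n).
\end{align*}

\begin{lemma}\label{lem:compact}
Suppose that $\tr G_n\le2$ for all $n$. Then, along a subsequence, $G_n\to G$, and $M_n\to M$ and $g_n\to g$ locally uniformly, for some analytic maps $M:\bbC\to\SL(2,\bbC)$ and $g:\bbC_+\to\ol{\bbC_+}$. The function $M$ is real on $\bbR$ and obeys
\[
M(0)=I,\qquad M'(0)=jG,\qquad \|M(z)\|\le e^{2|z|}.
\]
Along the same subsequence, locally uniformly on $\bbC\times\bbC$,
\begin{equation}\label{eq:kernelconv}
\frac1{r_n}U_n^*\cK_{L_n}\left(\xi_n+\frac z{r_n},\xi_n+\frac w{r_n}\right)U_n\to\frac{M(w)^*jM(z)-j}{\ol w-z}.
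\end{equation}
\end{lemma}

\begin{proof}
The matrices $G_n\ge0$ are bounded. By Lemma~\ref{lem:growth}, $M_n(0)=I$, $M_n'(0)=jG_n$ and $\|M_n(z)\|\le e^{2|z|}$. The $g_n$ take values in the disk $\ol{\bbC_+}$. So Montel's theorem provides the subsequence. By \eqref{eq:CDW}, the left side of \eqref{eq:kernelconv} equals $(M_n(w)^*jM_n(z)-j)/(\ol w-z)$. For any $R>0$, this converges uniformly on $\{|z|=2R,\ |w|\le R\}$, and hence on $\{|z|\le2R,\ |w|\le R\}$ by the maximum principle in $z$.
\end{proof}

The next lemma takes the place of de Branges' theorem.

\begin{lemma}\label{lem:rigid}
In Lemma~\ref{lem:compact}, suppose that $g$ is a constant $\eta\in\ol{\bbC_+}$, and let $v$ represent $\eta$. Then there is $a\in\bbC$ such that
\[
jGv=av,\qquad M(z)v=e^{az}v\quad\text{for all }z\in\bbC.
\]
If $\eta\in\bbC_+$, then $M(z)=e^{zjG}$.
\end{lemma}

\begin{proof}
The factors $U_n$ and $T(L_n,\xi_n)$ map $\ol{\bbC_+}$ onto itself. So Lemma~\ref{lem:weyl} gives
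\[
M_n(z)\star\eta\in\ol{\bbC_+}\quad(\Im z\le0),\qquad M_n(z)\star g_n(z)\in\ol{\bbC_+}\quad(\Im z>0).
\]
Letting $n\to\infty$, we find that the analytic map $z\mapsto M(z)\star\eta$ sends the whole plane into the disk $\ol{\bbC_+}$. By Liouville's theorem, applied after a Cayley transform, this map is constant. Its value at $0$ is $\eta$, so
\[
M(z)v=\lambda(z)v
\]
for an entire function $\lambda$ with $\lambda(0)=1$ and $|\lambda(z)|\le e^{2|z|}$. Since $\det M=1$, $\lambda$ has no zeros. Thus $\log\lambda$ is entire with real part at most $2|z|$, and so it is linear by the Borel--Carath\'eodory inequality. That is, $\lambda(z)=e^{az}$. Differentiating at $z=0$ gives $jGv=av$.

In particular, $M(z)v=e^{zjG}v$. For real $z$ both matrices are real, so they also agree on $\ol v$. If $\eta\in\bbC_+$, then $v,\ol v$ is a basis of $\bbC^2$. Hence $M(z)=e^{zjG}$ on $\bbR$, and therefore on $\bbC$.
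\end{proof}

\section{Universality from nontangential limits of \texorpdfstring{$\Im m$}{Im m}}\label{sec:Imm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) It suffices to show that any sequence $(\xi_n,L_n)$ with $\xi_n\in J$ and $L_n\to\infty$ has a subsequence along which \eqref{eq:general} holds, locally uniformly in $z,w$.

Put $r_n=r_{\xi_n}(L_n)$. By Lemma~\ref{lem:scale}, $r_n\to\infty$, so we may assume that $\cK_{L_n}(\xi_n,\xi_n)$ is positive definite. Define
\[
s_n=\frac{r_n}{K_{L_n}(\xi_n,\xi_n)},\qquad c_n=-\frac{\cK_{L_n}(\xi_n,\xi_n)_{12}}{K_{L_n}(\xi_n,\xi_n)},\qquad U_n=\frac1{\sqrt{s_n}}\begin{pmatrix}s_n&c_n\\0&1\end{pmatrix}.
\]
With this choice, the symmetric matrix $G_n$ has first row $\begin{pmatrix}1&0\end{pmatrix}$ and determinant $1$. Thus
\[
G_n=I,\qquad g_n(z)=\frac{m(\xi_n+z/r_n)-c_n}{s_n}.
\]
Pass to a subsequence as in Lemma~\ref{lem:compact}.

The limit $g$ is constant. Indeed, either $g$ takes a value on the boundary $\bbR\cup\{\infty\}$, or $g$ maps into $\bbC_+$, in which case \eqref{eq:ratio} gives
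\[
\frac{\Im g(z)}{\Im g(i)}=\lim_{n\to\infty}\frac{\Im m(\xi_n+z/r_n)}{\Im m(\xi_n+i/r_n)}=1,\qquad z\in\Omega.
\]
In both cases the open mapping theorem shows that $g\equiv\eta$ for some $\eta\in\ol{\bbC_+}$.

By Lemma~\ref{lem:rigid} with $G=I$, the point $\eta$ is represented by an eigenvector of $j$. These eigenvectors represent $\pm i$, so $\eta=i$. The last assertion of the lemma now gives
\[
M(z)=e^{zj}=\begin{pmatrix}\cos z&-\sin z\\ \sin z&\cos z\end{pmatrix}.
\]
Since $U_n\binom10=\sqrt{s_n}\binom10$, the $(1,1)$-entry of \eqref{eq:kernelconv} reads
\[
\frac{K_{L_n}(\xi_n+z/r_n,\xi_n+w/r_n)}{K_{L_n}(\xi_n,\xi_n)}\to\frac{\sin\ol w\cos z-\cos\ol w\sin z}{\ol w-z}=\frac{\sin(\ol w-z)}{\ol w-z}.
\]
This is the first limit in \eqref{eq:general}. The second is the statement $\Im g_n(i)\to\Im\eta=1$.

(b) The function $f_\mu$ is a uniform limit of continuous functions, so it is continuous and bounded away from $0$ on $J$. Therefore \eqref{eq:nt} implies \eqref{eq:ratio} on the sector $\Omega=\{\alpha<\arg z<\pi-\alpha\}$. By Lemma~\ref{lem:scale}, $\Im m(\xi+i/r_\xi(L))\to\pi f_\mu(\xi)$ uniformly on $J$. So the second limit in \eqref{eq:general} gives
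\[
\kappa:=\frac{r_\xi(L)}{f_\mu(\xi)K_L(\xi,\xi)}\to\pi\quad\text{uniformly on }J.
\]
Replacing $z,w$ by $\kappa z,\kappa w$ in the first limit in \eqref{eq:general} yields \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is Theorem~\ref{thm:general}(b) under Hypothesis~\ref{hyp:mu}, where $m(\bbC_+)\subset\bbC_+$ is automatic.
\end{proof}

\section{Universality from normal limits of \texorpdfstring{$m$}{m}}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The function $\eta(\cdot)$ is continuous, being a uniform limit of continuous functions, and $\mathring\cK_\eta$ depends continuously on $\eta$. So it suffices to take $\xi_n\to\xi$ in $J$ and $L_n\to\infty$, and to prove convergence to $\mathring\cK_\eta$, with $\eta=\eta(\xi)$, along a subsequence.

Apply Lemma~\ref{lem:compact} with $U_n=I$ and $r_n=\tau_{\xi_n}(L_n)$, which tends to $\infty$ by Lemma~\ref{lem:scale}. The limit $G$ is real and nonnegative, with $\tr G=1$. Also $g(iy)=\eta$ for all $y>0$, so $g\equiv\eta$. With $v$ and $a$ as in Lemma~\ref{lem:rigid}, we have $v^\top Gv=-a\,v^\top jv=0$. We claim that
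\begin{equation}\label{eq:claim}
G=\mathring H_\eta,\qquad M(z)=e^{zjG}.
\end{equation}

If $\eta\in\bbC_+$, the real polynomial $G_{11}x^2+2G_{12}x+G_{22}$ vanishes at $\eta$, so it is a multiple of $(x-\eta)(x-\ol\eta)$. Together with $\tr G=1$ and Lemma~\ref{lem:rigid}, this proves \eqref{eq:claim}.

If $\eta\in\bbR\cup\{\infty\}$, take $v$ real. Then $Gv=0$, so $G$ is the orthogonal projection onto $v^\perp$, which is $\mathring H_\eta$. Moreover $a=0$, so $M(z)v=v$. The matrix $jG$ has kernel and range $\bbC v$. Since $\det M=1$, it follows that $M(z)=I+\beta(z)jG$ for a real entire function $\beta(z)=z+\sum_{k\ge2}\beta_kz^k$. Then
\[
M(z)^*jM(z)-j=\bigl(\ol{\beta(z)}-\beta(z)\bigr)G,
\]
so \eqref{eq:kernelconv} with $w=z$ shows that $\Im\beta\ge0$ on $\bbC_+$. As $|\sin k\theta|\le k\sin\theta$ on $[0,\pi]$, for every $R>0$ we have
\[
|\beta_k|R^k=\frac2\pi\left|\int_0^\pi\Im\beta(Re^{i\theta})\sin k\theta\,d\theta\right|\le\frac{2k}\pi\int_0^\pi\Im\beta(Re^{i\theta})\sin\theta\,d\theta=kR.
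\]
Hence $\beta(z)=z$, and \eqref{eq:claim} holds because $(jG)^2=0$.

By \eqref{eq:claim} and the CD formula \eqref{eq:CD} for the system with $A=\mathring H_\eta$ and $B=0$ at $L=1$, the limit in \eqref{eq:kernelconv} is $\mathring\cK_\eta(z,w)$.
\end{proof}

\end{document}
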